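# Diffusion of particles in Gaussian random waves beyond the Lyapunov time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two diffusion laws for a particle moving in a Gaussian superposition of dispersive waves of small amplitude $\varepsilon$. The position of a passive tracer converges to a Brownian motion on every time scale $\varepsilon^{-\alpha}$ with $\alpha\ge3$, with the diffusivity of order $\varepsilon^4$ predicted by Herterich and Hasselmann. The velocity of an accelerated particle converges on the time scale $\varepsilon^{-2}$ to the quasilinear diffusion of plasma physics, up to an exit time in general and globally for one-dimensional Langmuir waves. The wave field is analytic, so the mixing conditions of the classical limit theorems fail, and no noise is added. We replace mixing by a Malliavin integration by parts in directions that leave the sampled past of the trajectory unchanged.

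**Keywords:** random waves, Stokes drift, quasilinear diffusion, stochastic acceleration, Malliavin calculus.

## 1 Introduction

Consider the stationary Gaussian wave field
$$U(t,x)=\operatorname{Re}\int_{\mathbb R^d}e^{i(k\cdot x-\omega(k)t)}a(k)\,(W_1+iW_2)(dk),\qquad (t,x)\in\mathbb R\times\mathbb R^d. \tag{1.1}$$
Here $W_1,W_2$ are independent white noises and $a\in C_c^\infty(\mathbb R^d;\mathbb C^m)$. The dispersion relation $\omega$ is real and smooth near $\operatorname{supp}a$. We write $R(t,x)=\mathbb E[U(t,x)U(0,0)^T]$ for the covariance and $\mathcal G=\nabla\omega(\operatorname{supp}a)$ for the set of group velocities.

Given $F:\mathbb R^m\to\mathbb R^d$ and a small $\varepsilon>0$, we study a *passive tracer*
$$\dot X=F(\varepsilon U(t,X)),\qquad X(0)=0, \tag{T}$$
and an *accelerated particle*
$$\dot X=V,\qquad \dot V=\varepsilon F(U(t,X)),\qquad (X,V)(0)=(0,v_0). \tag{A}$$

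The expected behaviour is easy to describe. In (T), suppose that $F(0)=0$ and that $\omega$ does not vanish on $\operatorname{supp}a$. The first-order velocity $u=F'(0)U$ is then the time derivative of the stationary field $\xi$ obtained by replacing $a$ with $i\omega^{-1}F'(0)a$ in (1.1). To first order the tracer only oscillates. The centre of the oscillation moves with velocity $\varepsilon^2u^L$, where
$$u^L=(\xi\cdot\nabla)u+\tfrac12F''(0)[U,U].$$
Freezing the position in $u^L$ suggests a mean Stokes drift $\varepsilon^2v_S$ and a diffusivity $\varepsilon^4\Sigma/2$, with
$$v_S=\mathbb E\,u^L(0,0),\qquad \Sigma=\int_{\mathbb R}\operatorname{Cov}\big(u^L(t,0),u^L(0,0)\big)\,dt. \tag{1.2}$$

In (A), suppose that the force is centred. Freezing the velocity suggests that $V(\varepsilon^{-2}t)$ is a diffusion with generator
$$\mathcal Lf=\sum_{i,j}\partial_j(\mathcal D_{ij}\partial_if),\qquad \mathcal D(v)=\int_0^\infty\mathbb E\big[F(U(t,tv))F(U(0,0))^T\big]\,dt. \tag{1.3}$$

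Such freezing is accurate only for short times. Nearby trajectories are expected to separate exponentially, on a Lyapunov time that is typically of order $\varepsilon^{-4}$ in (T) and $\varepsilon^{-2/3}$ in (A). We show that both predictions remain valid long after these times.

**Assumption 1 (for (T)).**

a) Neither $\omega$ nor $\nabla\omega$ vanishes on $\operatorname{supp}a$.

b) $F$ is smooth, has polynomial growth, and $F(0)=0$.

c) $\Sigma$ is positive definite.

**Assumption 2 (for (A)).**

a) $F$ is smooth, its derivatives of every order $\ge1$ are bounded, and $\mathbb EF(U(0,0))=0$.

b) $\mathcal C\subset\mathbb R^d$ is open, convex and disjoint from $\mathcal G$.

c) $v_0$ belongs to $\mathcal O=\{v\in\mathcal C:\mathcal D(v)+\mathcal D(v)^T>0\}$.

By Lemma A.1 the integrals in (1.2) and (1.3) converge under the respective assumptions, and $\mathcal D$ is smooth on $\mathcal C$.

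**Theorem 1.1 (Diffusion of the tracer).** *Under Assumption 1 there are deterministic vectors $v_\varepsilon=\varepsilon^2v_S+O(\varepsilon^3)$ such that, for every $\alpha\ge3$, the process*
$$\varepsilon^{\alpha/2-2}\big(X(\varepsilon^{-\alpha}t)-\varepsilon^{-\alpha}t\,v_\varepsilon\big),\qquad t\ge0,$$
*converges in law in $C(\mathbb R_+;\mathbb R^d)$, as $\varepsilon\to0$, to a Brownian motion with covariance $\Sigma$. All moments at fixed $t$ converge as well.*

**Theorem 1.2 (Quasilinear diffusion).** *Under Assumption 2, let $O\ni v_0$ be a bounded open set with smooth boundary and $\overline O\subset\mathcal O$. Then $V(\varepsilon^{-2}\,\cdot)$, stopped on leaving $O$, converges in law in $C(\mathbb R_+;\mathbb R^d)$ to the diffusion with generator $\mathcal L$, started at $v_0$ and stopped on leaving $O$. If this diffusion does not explode in $\mathcal O$, the convergence holds without stopping.*

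**Remark 1.3 (Surface gravity waves).** Let $d=2$ and $\omega=\sqrt{g|k|}$. Let the surface elevation $\eta$ have amplitude $a_0\in C_c^\infty(\mathbb R^2\setminus\{0\})$, and put $S=|a_0|^2$ and $\hat k=k/|k|$. The horizontal velocity $u$ and its vertical derivative $u_z$ have amplitudes $\omega\hat ka_0$ and $\omega ka_0$. A floating particle is modelled by $F(\eta,u,u_z)=u+\eta u_z$. Wick's formula gives $v_S=2\int\omega kS\,dk$ and
$$\frac\Sigma2=\frac\pi4\iint\omega(k)^2(1+\hat k\cdot\hat k')^2\,(k+k')^{\otimes2}\,S(k)S(k')\,\delta\big(\omega(k)-\omega(k')\big)\,dk\,dk'.$$
This is the diffusion tensor of Herterich and Hasselmann [HH]. The pairs with $k'$ near $k$ already make it positive definite. Theorem 1.1 therefore applies to every $a_0\not\equiv0$.

**Remark 1.4 (Langmuir waves).** Let $d=m=1$, $F(U)=U$, $\omega=\sqrt{1+3k^2}$ and $a\in C_c^\infty((0,\infty))$. Group velocities are smaller than $\sqrt3$ and phase velocities are larger. We may thus take $\mathcal C=(\sqrt3,\infty)$, and on this set
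$$\mathcal D(v)=\pi\int|a(k)|^2\,\delta(\omega(k)-kv)\,dk$$
is smooth with compact support. The coefficients $\sqrt{2\mathcal D}$ and $\mathcal D'$ of the limiting stochastic equation are Lipschitz and vanish at the zeros of $\mathcal D$, so these zeros are never reached. Hence Theorem 1.2 holds without stopping whenever $\mathcal D(v_0)>0$.

**Remark 1.5.** Spatial translations act ergodically on $U$. The laws in both theorems therefore also describe, in almost every single realization, a cloud of particles spread uniformly in space. The field is prescribed: we do not treat interactions between waves or the feedback of particles on waves. Nor do we treat the limit $t\to\infty$ at fixed $\varepsilon$.

The fourth-order diffusivity was derived by formal perturbation theory in [HH]. It was extended to other wave systems by Weichman and Glazman [WG] and by Bühler and Holmes-Cerfon [BH]. Quasilinear diffusion goes back to Vedenov, Velikhov and Sagdeev [VVS] and to Drummond and Pines [DP]. Its validity beyond the Lyapunov time has long been debated, even for prescribed waves; see the account in [El, Section 1].

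Bénisti and Escande [BE] and Escande and Elskens [EE] gave physical arguments for quasilinear diffusion in the chaotic regime. The closest limit theorems are those of Elskens and Pardoux [EP] and Elskens [El]. In their model all waves have the same wavenumber and the frequency spectrum is flat, so that the force becomes a white noise over one period.

The general mathematical theory relies on mixing of the field. This is so in the works of Khasminskii [Kh], Papanicolaou and Kohler [PK], Kesten and Papanicolaou [KP1, KP2], and Komorowski and Ryzhik [KR]. The derivations from the Vlasov equation in [PV, BB] assume independence at distant times. For tracers in Gaussian flows of fixed amplitude, central limit theorems are known under a finite dependence range [KoP], a Markov property with a spectral gap [FK], or a completely monotone, exponentially decaying time covariance [Ch]. See also the recent preprints [MC] on compressible flows.

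The field (1.1) has none of these properties. It is entire in $(t,x)$, so its values on any open set determine it. When $F$ is analytic the trajectory is analytic too, and its past determines its future. To our knowledge, Theorems 1.1 and 1.2 are the first proofs of the two diffusion laws for such fields.

The main new step is Theorem 3.1. It says that the field ahead of the particle is almost independent of the past trajectory *sampled on a coarse time grid*. The functionals involved have infinite chaos expansions. Following Furlan and Gubinelli [FG], we write them as Skorohod integrals and bound their non-polynomial factors in $L^p$, so that only covariances remain. Conditioning by means of vector fields tangent to level sets is classical [AM, NZ]. Our correction of the direction of differentiation is related to the control argument of Hairer and Mattingly [HM]. The additional observation here is that the tangent directions can be found without ever differentiating the flow over a long time.

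## 2 Analysis of the sampled dynamics

We first reduce both problems to a recursion. We then deduce the two theorems from the estimates of Sections 3 and 4. The notation of Malliavin calculus is recalled in Appendix B.

### 2.1 Block structure

Cut time into blocks of length
$$\tau=\varepsilon^{-1/5}.$$
Block indices are always at most $\varepsilon^{-C}$, for an arbitrary fixed $C$. For a random variable, $Y=O(\rho)$ means that $\|Y\|_{L^p}\le C_p\rho$ for every $p<\infty$, uniformly in small $\varepsilon$ and in the indices and parameters under discussion. We call $Y$ *negligible* if $Y=O(\varepsilon^N)$ for every $N$. An event is negligible if its indicator is.

States are written $y=(x,w)\in\mathbb R^{d'}$. For (A) we have $w=\tau v$ and $d'=2d$. For (T) we set $w=0$ and identify $y$ with $x$, so $d'=d$. With time measured in blocks, the free path from $y$ is $s\mapsto x+sw$.

**Definition 2.1.** Let $J$ be a fixed compact interval. A smooth family $G(y)$ of functionals of $U$, which may depend on $\varepsilon$, is *local on $J$* if the following hold for every $j\ge0$, uniformly in $y$.

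a) $\mathrm D^i\nabla_y^jG(y)=O(1)$ for all $i\ge0$.

b) There are a constant $C$ and a random variable $\Lambda(y)=O(1)$ such that almost surely, for all $h\in H$,
$$|\langle \mathrm D\nabla_y^jG(y),h\rangle|\le\Lambda(y)\sup\big\{|\nabla^i\hat h(\tau s,x+sw+q)|:s\in J,\ |q|\le C,\ i\le C\big\}.$$

Here $\hat h$ is the variation of $U$ in the direction $h$. We write $G_n$ for the same functional of the shifted field $U(n\tau+\cdot,\cdot)$.

Sums, products and $y$-derivatives of local functionals are local. So are integrals of uniformly local families over bounded parameter sets.

Fix $\vartheta\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $|\vartheta|\le1$ and $\vartheta(z)=z$ near $0$. We use it to truncate the equations. By Lemma 4.2 it suffices to prove the theorems for the truncated ones.

*The accelerated particle.* Put $\lambda=\varepsilon\tau^2$ and replace the force by $\tau^{-2}\vartheta(\lambda F(U))$. The solution started from $y$ has $X(\tau s)=x+sw+q(s)$ and $\tau V(\tau s)=w+p(s)$, where
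$$q'=p,\qquad p'=\vartheta\big(\lambda F(U(\tau s,x+sw+q))\big),\qquad q(0)=p(0)=0. \tag{2.1}$$
Let $\Phi(y)=(x+w+q(1),\,w+p(1))$ and $Z_0=(0,\tau v_0)$.

*The tracer.* Put $\lambda=\varepsilon\tau$. Append $\xi$, $\nabla\xi$ and $\nabla u$ to the components of $U$; this preserves the form (1.1). Replace $F$ by a function in $C_c^\infty$ that agrees with it near $0$, and set $F_\tau(z)=\tau F(z/\tau)$. Replace (T) by
$$\frac{d}{ds}X(\tau s)=\vartheta\big(F_\tau(\lambda U(\tau s,X(\tau s)))\big). \tag{2.2}$$
Let $\Psi$ be the flow of (2.2) from $s=0$ to $s=1$. Let $\mathcal N_t$ be the time-one map of the autonomous vector field $\vartheta(\lambda\tau^{-1}\xi(t,\cdot))$. It is a diffeomorphism of $\mathbb R^d$, and $\mathcal N_t^{-1}(X(t))$ is a version of the Lagrangian mean position of [AMc]. Set
$$\Phi=\mathcal N_\tau^{-1}\circ\Psi\circ\mathcal N_0,\qquad Z_0=0.$$

In both cases define
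$$Z_{n+1}=\Phi_n(Z_n),\qquad\mathcal F_n=\sigma(Z_0,\dots,Z_n).$$
For (A) we have $Z_n=(X(n\tau),\tau V(n\tau))$. For (T) we have $Z_n=\mathcal N_{n\tau}^{-1}(\tilde X(n\tau))$, where $\tilde X$ is the solution of (2.2) started at $\mathcal N_0(0)$.

The leading part of $\Phi$ is the block integral
$$B(y)=\sqrt\tau\int_0^1\beta(s)\,Q(U(\tau s,x+sw))\,ds,$$
multiplied by a scale $\sigma$. The data are
$$\text{(A):}\quad Q=F,\qquad\beta(s)=\binom{(1-s)I}{I},\qquad\sigma=\varepsilon\tau^{3/2};$$
$$\text{(T):}\quad Q(U)=u^L-\tfrac12\partial_t\big((\xi\cdot\nabla)\xi\big),\qquad\beta=I,\qquad\sigma=\varepsilon^2\tau^{1/2}.$$
In case (T), $Q$ is a quadratic form in the enlarged field $U$. It differs from $u^L$ by a time derivative. By Lemma A.1, it therefore gives the same $v_S$ and $\Sigma$ in (1.2).

**Lemma 2.2.** *The difference $\Phi(y)-(x+w,w)$ has norm at most $3$ and is local on $[0,1]$. Moreover,*
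$$\Phi(y)-(x+w,w)=\sigma\big(B(y)+\varepsilon^{1/2}G(y)\big) \tag{2.3}$$
*with $G$ local on $[0,1]$.*

*Proof.* The bound follows from $|\vartheta|\le1$. Keep $\tau$ fixed and regard $\lambda$ as a free parameter. By Lemma 4.1 the difference and all its $\lambda$-derivatives are local. The cutoffs do not affect the Taylor coefficients at $\lambda=0$.

For (A) the first-order term is $\sigma B$, and the remainder is $\lambda^2=\sigma\varepsilon^{1/2}$ times a local functional.

For (T) write $\varepsilon=\lambda/\tau$ and
$$X=\mathcal N_t(Y)=Y+\varepsilon\xi(t,Y)+\tfrac12\varepsilon^2(\xi\cdot\nabla)\xi(t,Y)+\cdots.$$
Inserting this into the equation gives $\dot Y=\varepsilon^2Q(U(t,Y))$ up to terms of third order. Thus the first-order term of $\Phi$ vanishes and the second-order term is $\sigma B$. The remainder is $\lambda^3=\sigma\varepsilon^{1/2}$ times a local functional. ∎

The point $Z_n$ lies in a deterministic ball whose radius is polynomial in $\varepsilon^{-1}$. Lemma A.2 therefore gives, for every local $G$,
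$$G_n(Z_n)=O(\varepsilon^{-\kappa})\qquad\text{for all }\kappa>0. \tag{2.4}$$

### 2.2 Identification of the limit for the tracer

Let $\Delta_n=Z_{n+1}-Z_n$. Up to negligible errors, these increments behave like a stationary one-dependent sequence.

**Lemma 2.3.** *For every polynomial $\pi$, the difference*
$$\mathbb E[\pi(\Delta_{n+1},\Delta_{n+2})\mid\mathcal F_n]-\mathbb E\,\pi(\Delta_1,\Delta_2)$$
*is negligible.*

*Proof.* Fix $N$ and cut $[0,1]$ into $N$ equal intervals. For $\mu\in[0,\lambda]^N$, define $\Phi^\mu$ like $\Phi$, but with $\lambda$ replaced by $\mu_i$ in (2.2) on the $i$-th interval. Put
$$g^\mu(y)=\pi(y_2-y_1,\,y_3-y_2),\qquad y_1=\Phi^\mu(y),\quad y_2=\Phi_1(y_1),\quad y_3=\Phi_2(y_2).$$
For $\mu=(\lambda,\dots,\lambda)$ we have $g_n^\mu(Z_n)=\pi(\Delta_{n+1},\Delta_{n+2})$. By Lemma 4.1,
$$\sum_{\mu\in\{0,\lambda\}^N}(-1)^{\#\{i:\mu_i=0\}}g^\mu=\int_{[0,\lambda]^N}\partial_{\mu_1}\cdots\partial_{\mu_N}g^\mu\,d\mu \tag{2.5}$$
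is $\lambda^N$ times a local functional. Shifted by $n$ and evaluated at $Z_n$, it is $O(\lambda^N\varepsilon^{-1})$ by (2.4).

Consider a term of the sum in which some $\mu_i=0$. The particle rests during the $i$-th interval, so
$$g^\mu(y)=G(y+P(y)).$$
Here $P$ is the displacement before the rest, $|P|\le2$, and $P/\lambda$ is local on $[0,(i-1)/N]$. The functional $G$ describes the motion after the rest and is local on $[i/N,3]$. By spatial stationarity $\mathbb EG(y)$ does not depend on $y$. Hence $\mathbb E\nabla^jG(y)=0$ for $j\ge1$.

Taylor's formula and Lemma A.2 give
$$g_n^\mu(Z_n)=\sum_{j<N}\frac1{j!}\nabla^jG_n(Z_n)\big[P_n(Z_n)^{\otimes j}\big]+O(\lambda^N\varepsilon^{-1}).$$
Theorem 3.1 applies to each term. Up to negligible errors, the term $j=0$ has conditional expectation $\mathbb EG(0)$ and the others have conditional expectation zero.

Returning to (2.5), we obtain
$$\mathbb E[\pi(\Delta_{n+1},\Delta_{n+2})\mid\mathcal F_n]=c_{\varepsilon,N}+O(\lambda^N\varepsilon^{-1}),$$
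where $c_{\varepsilon,N}$ is deterministic and independent of $n$. Subtract the same formula for $n=0$. Since $\lambda=\varepsilon^{4/5}$ and $N$ is arbitrary, the lemma follows. ∎

*Proof of Theorem 1.1.* Set $v_\varepsilon=\mathbb E\Delta_1/\tau$ and $\eta_n=(\Delta_n-\tau v_\varepsilon)/\sigma$.

*Step 1: moments.* The expansion in the proof of Lemma 2.2, carried out over three blocks, gives
$$\Delta_j=\sigma B_j(0)+O(\lambda^3),\qquad j=0,1,2.$$
Since $U$ and $-U$ have the same law, $\mathbb E\Delta_1$ is an even function of $\lambda$. Therefore
$$v_\varepsilon=\varepsilon^2v_S+O(\lambda^4/\tau)=\varepsilon^2v_S+O(\varepsilon^3).$$
By Lemmas 3.3 and A.1, the variables $\eta_0,\eta_1,\eta_2$ are $O(1)$, and
$$\mathbb E\,\eta_1\eta_1^T\to\Sigma,\qquad\mathbb E\,\eta_1\eta_2^T\to0.$$

Lemma 2.3 also applies to polynomials in $\eta_{n+1},\eta_{n+2}$, because $\sigma^{-1}$ is a power of $\varepsilon^{-1}$. Thus $\eta_n=O(1)$ for all $n$, and $\mathbb E[\eta_n\mid\mathcal F_{n-1}]$ is negligible for $n\ge1$. Since $\eta_n$ is $\mathcal F_{n+1}$-measurable, the even and the odd subsequences are martingale differences up to negligible errors. Burkholder's inequality gives
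$$\sum_{n\in I}\eta_n=O(|I|^{1/2}) \tag{2.6}$$
for every deterministic set $I$ of indices.

Let $n_\varepsilon=\varepsilon^{-\alpha}/\tau$. By (2.6) and Kolmogorov's criterion, the linear interpolations of $n_\varepsilon^{-1/2}\sum_{n<n_\varepsilon t}\eta_n$ are tight and have bounded moments.

*Step 2: the Gaussian limit.* Fix $\ell\ge2$ and let $S_j=\sum_{j\ell<n<(j+1)\ell}\eta_n$. This variable is $\mathcal F_{(j+1)\ell}$-measurable, and $\mathbb E[S_j\mid\mathcal F_{j\ell}]$ is negligible. Moreover,
$$\mathbb E[S_jS_j^T\mid\mathcal F_{j\ell}]=(\ell-1)\Sigma+o(1)$$
in $L^1$, uniformly in $j$. Indeed, Lemma 2.3 handles equal and adjacent indices. For a pair $n'\ge n+2$, condition first on $\mathcal F_{n'-1}$.

We use the martingale invariance principle [EK, Section 7.1]. A martingale array converges to a Brownian motion with covariance $\Sigma'$ if its conditional covariances up to time $t$ sum to $t\Sigma'$ in probability and the sum of the fourth moments of its increments tends to zero. After subtraction of their negligible conditional means, the variables $n_\varepsilon^{-1/2}S_j$ satisfy these conditions with $\Sigma'=(1-1/\ell)\Sigma$.

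By (2.6), the omitted indices contribute $O(\ell^{-1/2})$ at each fixed time. Letting $\ell\to\infty$ identifies the limit of the full sums as a Brownian motion with covariance $\Sigma$.

*Step 3: return to $X$.* We have $\sigma\sqrt{n_\varepsilon}=\varepsilon^{2-\alpha/2}\ge\varepsilon^{1/2}$. On the $n$-th block, $|\tilde X(t)-Z_n|\le C\lambda\sup|U|$, where the supremum is over a ball of polynomial radius. This bound is $O(\varepsilon^{3/4})$ by Lemma A.2. Hence the theorem holds for $\tilde X-\tilde X(0)$.

Let $X^x$ be the solution of (2.2) started at $x$. Let $\varphi$ be a nonnegative measurable function of paths and $\varrho$ a probability density on $\mathbb R^d$. Use stationarity, substitute $x=\mathcal N_0(y)$, and use stationarity again:
$$\begin{aligned}\mathbb E\varphi(X^0)&=\mathbb E\int\varrho(x)\,\varphi(X^x-x)\,dx\\&=\int\mathbb E\big[\varrho(y+\mathcal N_0(0))\,\varphi(\tilde X-\tilde X(0))\det\nabla\mathcal N_0(0)\big]\,dy\\&=\mathbb E\big[\varphi(\tilde X-\tilde X(0))\det\nabla\mathcal N_0(0)\big].\end{aligned}$$
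The determinant is $1+O(\lambda)$ by Lemma 4.1. Both the convergence in law and the moment bounds therefore pass to $X^0$. ∎

### 2.3 Identification of the limit for the accelerated particle

The following computation is the classical one of [Kh, KP2], with Theorem 3.1 in place of mixing.

Choose a bounded open set $O'$ with $\overline O\subset O'$ and $K_0:=\overline{O'}\subset\mathcal O$. Put
$$V_n=V(n\tau),\qquad\nu=\min\{n:V_n\notin O'\},\qquad\rho=\varepsilon^2\tau.$$

**Lemma 2.4.** *For every $f\in C_c^\infty(\mathbb R^d)$,*
$$\mathbf 1_{\nu>n}\Big(\mathbb E[f(V_{n+2})-f(V_{n+1})\mid\mathcal F_n]-\rho\,\mathcal Lf(V_n)\Big)=O(\rho\,\varepsilon^{1/10}). \tag{2.7}$$
*Moreover, $\mathbb E[\mathbf 1_{\nu>n}|V_{n+2}-V_{n+1}|^4]\le C\rho^2$.*

*Proof.* Let $v=w/\tau$. Denote by $E(s)$ and $\partial_jE(s)$ the field $F(U)$ and its spatial derivatives at the point $(\tau s,x+sw)$. Expanding (2.1) in $\lambda$ and summing over repeated indices, we get
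$$\begin{aligned}f\Big(v+\frac{p(2)}\tau\Big)&-f\Big(v+\frac{p(1)}\tau\Big)=\frac\lambda\tau\,\partial_if(v)\int_1^2E_i(s)\,ds\\&+\frac{\lambda^2}{\tau^2}\int_1^2\!\!\int_0^s\Big[\partial_{ij}f(v)E_i(s)+\tau(s-r)\,\partial_if(v)\,\partial_jE_i(s)\Big]E_j(r)\,dr\,ds+\frac{\lambda^3}\tau G(y).\end{aligned}$$
The functional $G$ is local by Lemma 4.1. Since $\lambda^3/\tau=\rho\,\varepsilon^{1/5}$, the last term is within the error allowed in (2.7), by (2.4).

Now shift by $n$, set $y=Z_n$, and apply Theorem 3.1 on the event $\{\nu>n\}$. Prefactors that are powers of $\varepsilon$ do not affect negligibility. There are three contributions.

* The first-order term is centred and local on $[1,2]$. Its conditional expectation is negligible.
* The part $r\le1/2$ of the double integral is a finite sum of products. In each of them one factor is local on $[0,1/2]$ and the other is centred and local on $[1,2]$. Its conditional expectation is negligible too.
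* The part $r\ge1/2$ is local on $[1/2,2]$, so it may be replaced by its mean at fixed $y$.

Let $C_F$ be the covariance of $F(U)$. The mean in the third contribution equals
$$\rho\int_1^2\!\!\int_0^{\tau(s-1/2)}\frac{\partial}{\partial v_j}\Big[(C_F)_{ij}(t,tv)\,\partial_if(v)\Big]\,dt\,ds.$$
By Lemma A.1 this is $\rho\mathcal Lf(v)$ up to a negligible error, uniformly in $v\in K_0$. This proves (2.7).

Similarly, $(p(2)-p(1))/\tau$ equals $\varepsilon\tau\int_1^2E\,ds$ plus $\lambda^2/\tau=\rho^{1/2}\varepsilon^{1/2}$ times a local functional. By Lemma 3.3, the local functional $|\int_1^2E\,ds|^4$ has mean at most $C\tau^{-2}$ when $v\in K_0$. Applying Theorem 3.1 to it gives the fourth moment bound. ∎

*Proof of Theorem 1.2.* Let $\tilde V_n=V_{n\wedge(\nu+1)}$, so that
$$\tilde V_{n+2}-\tilde V_{n+1}=\mathbf 1_{\nu>n}(V_{n+2}-V_{n+1}).$$
Apply Lemma 2.4 to functions $f$ that agree with the coordinates near $K_0$. Burkholder's inequality, used separately on even and odd indices, gives
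$$\|\tilde V_{n+j}-\tilde V_n\|_{L^4}\le C\big(\sqrt{\rho j}+\rho j\big),\qquad n\ge1.$$
The velocity changes by at most $1/\tau$ within a block. Hence the processes $V(\varepsilon^{-2}t\wedge(\nu+1)\tau)$ are tight.

If $f\in C_c^\infty(O')$ and $\varepsilon$ is small, then $\mathbf 1_{\nu>n}\mathcal Lf(V_n)=\mathcal Lf(\tilde V_n)$. Summing (2.7) shows that, for every limit point $\bar V$,
$$f(\bar V_t)-\int_0^t\mathcal Lf(\bar V_s)\,ds$$
is a martingale.

Choose an open set $O''$ with $\overline O\subset O''$ and $\overline{O''}\subset O'$. The operator $\mathcal L$ is elliptic with smooth coefficients near $\overline{O''}$, so its martingale problem stopped on leaving $O''$ has a unique solution [EK, Section 4.6]. Thus $\bar V$ is the required diffusion up to that time.

An elliptic diffusion that reaches the smooth boundary of $O$ immediately enters the complement of $\overline O$. Stopping on leaving $O$ is therefore an almost surely continuous operation, which proves the first statement. The second follows by exhausting $\mathcal O$ with such sets $O$. ∎

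## 3 Decorrelation from the sampled past

This section contains the main argument. It treats (T) and (A) together, and uses only Section 2.1 from the preceding material.

### 3.1 A linear example

Suppose that $Z_{j+1}-Z_j=W(\phi_j)$ and $G=W(g)$, with deterministic $\phi_j,g\in H$. Put $\Gamma_{jl}=\langle\phi_j,\phi_l\rangle$ and $b_j=\langle\phi_j,g\rangle$. The vector $g-\sum_j(\Gamma^{-1}b)_j\phi_j$ is orthogonal to every $\phi_j$, and so
$$\mathbb E[G\mid\mathcal F_n]=\sum_{j<n}(\Gamma^{-1}b)_j\,W(\phi_j).$$
This is negligible if $b$ is negligible and $\Gamma^{-1}$ is polynomially bounded.

In the nonlinear case one has to project away from $\mathrm DZ_1,\dots,\mathrm DZ_n$, which may be exponentially large. But the chain rule gives
$$\mathrm DZ_{j+1}=\nabla\Phi_j(Z_j)\,\mathrm DZ_j+(\mathrm D\Phi_j)(Z_j).$$
These vectors therefore span the same space as the one-block derivatives $(\mathrm D\Phi_j)(Z_j)$. We will work only with the latter.

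### 3.2 Main theorem and plan of the proof

Let $K_0=\{0\}$ for (T), and let $K_0$ be a compact subset of $\mathcal O$ for (A). Its convex hull $K$ is compact and disjoint from $\mathcal G$.

A sequence $\mathbf y=(y_0,\dots,y_n)$ with $y_j=(x_j,w_j)$ is *admissible* if
$$y_0=Z_0,\qquad w_j/\tau\in K_0\ \ (j\le n),\qquad|x_{j+1}-x_j-w_j|\le3\ \ (j<n).$$
Let $\mathcal E_n\in\mathcal F_n$ be the event that $\mathbf Z=(Z_0,\dots,Z_n)$ is admissible. For (T) this is the whole probability space. For (A) it contains $\{\nu>n\}$.

**Theorem 3.1 (Decorrelation).** *Fix $0\le r<r'\le r''$. Let $P$ be local on $[0,r]$ and $G$ be local on $[r',r'']$, and put $\bar G(y)=\mathbb EG(y)$. Then*
$$\mathbf 1_{\mathcal E_n}\,\mathbb E\Big[P_n(Z_n)\big(G_n(Z_n)-\bar G(Z_n)\big)\,\Big|\,\mathcal F_n\Big]$$
*is negligible.*

Section 3.3 estimates the analogue of $b$, and Section 3.4 that of $\Gamma^{-1}$. In Section 3.5 an integration by parts takes the place of Gaussian orthogonality.

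We will use the following consequence of admissibility. Let $j\le l\le n$ and $s,s'\ge0$, with $s\le1$ if $j<l$. Suppose that $T=l+s'-j-s\ge0$. Then, for bounded $q$ and all $i,N$,
$$\big|\nabla^iR\big(\tau T,\ x_l+s'w_l-x_j-sw_j+q\big)\big|\le C_{i,N}(1+\tau T)^{-N}. \tag{3.1}$$
To see this when $j<l$, note that $x_l+s'w_l-x_j-sw_j$ is within $3(l-j)\le3(T+1)$ of
$$(1-s)w_j+w_{j+1}+\dots+w_{l-1}+s'w_l\in\tau TK.$$
It thus has the form $\tau Tv+q'$ with $\operatorname{dist}(v,K)\le3/\tau$ and $|q'|\le3$, and Lemma A.1 applies. The case $j=l$ is immediate.

### 3.3 Analysis of separated functionals

**Lemma 3.2.** *Let $P$ and $G$ be local on intervals $J,J'\subset[0,\infty)$, and let $j\le l\le n$. Assume that $J\subset[0,1]$ if $j<l$, and that*
$$(l+\min J')-(j+\max J)\ge c$$
*for a fixed $c>0$. Let $\mathsf T$ be either the identity or $(1-L)^{-1}$, and set*
$$b(y,y')=\langle\mathrm DP_j(y),\mathsf T\,\mathrm DG_l(y')\rangle.$$
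*Then the supremum of $|b(y_j,y_l)|+\|\mathrm Db(y_j,y_l)\|_H$ over admissible sequences is negligible.*

*Proof.* Fix an admissible sequence. Let $W$ and $\tilde W$ be two copies of the noise, coupled in any way. Apply Definition 2.1 b) to $P_j(y_j)$ on the sample $W$, with $h=\mathrm DG_l(y_l)(\tilde W)$. We have
$$\nabla^i\hat h(t,x)=\langle\mathrm DG_l(y_l)(\tilde W),\nabla^ie_{t,x}\rangle.$$
Apply b) again, now to $G_l(y_l)$ and the direction $\nabla^ie_{t,x}$. The variation of $U$ in this direction is a derivative of $R$. By (3.1),
$$\big|\langle\mathrm DP_j(y_j)(W),\mathrm DG_l(y_l)(\tilde W)\rangle\big|\le C_N\,\tau^{-N}\Lambda(W)\,\Lambda'(\tilde W).$$
Take $\tilde W=W$ if $\mathsf T$ is the identity, and use Mehler's formula (B.2) otherwise. Hölder's inequality shows that $b(y_j,y_l)$ is negligible.

By Definition 2.1 a), all Malliavin and parameter derivatives of $b$ are $O(1)$. In particular,
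$$\mathbb E\|\mathrm Db\|_H^2=-\mathbb E[b\,Lb]\le\|b\|_{L^2}\|Lb\|_{L^2}$$
is negligible at $(y_j,y_l)$. Interpolation gives the same for the higher moments of $\mathrm Db$. Lemma A.2, applied in the variables $(y,y')$, now bounds the supremum. ∎

### 3.4 Analysis of the Malliavin matrix

For $H$-valued vectors, $\langle\cdot,\cdot\rangle$ denotes the matrix of scalar products of their components.

**Lemma 3.3.** *Let $\gamma(y)=\langle\mathrm DB(y),\mathrm DB(y)\rangle$. Uniformly in $y$ with $v=w/\tau\in K_0$,*
$$\gamma=O(1),\qquad B-\mathbb EB=O(1),\qquad\gamma-\mathbb E\gamma=O(\tau^{-1/2}),$$
*and, for small $\varepsilon$ and some $c>0$,*
$$\mathbb E\gamma\ \ge\ \operatorname{Cov}B=\int_0^1\beta(s)\Sigma_v\beta(s)^T\,ds+O(\tau^{-1})\ \ge\ cI.$$
*Here $\Sigma_v=\Sigma$ for (T), and $\Sigma_v=\mathcal D(v)+\mathcal D(v)^T$ for (A).*

*Proof.* Write $e(s)=e_{\tau s,\,x+sw}$ and $A(s)=\beta(s)Q'(U(\tau s,x+sw))$. Then
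$$\gamma=\tau\iint_{[0,1]^2}A(s)\,\langle e(s),e(s')\rangle\,A(s')^T\,ds\,ds'. \tag{3.2}$$
We have $A(s)=O(1)$, and $|\langle e(s),e(s')\rangle|\le C(1+\tau|s-s'|)^{-3}$ by Lemma A.1. The inequalities of Minkowski and Hölder give $\gamma=O(1)$. Then (B.5) gives $B-\mathbb EB=O(1)$.

Differentiate (3.2) and integrate out the variable of the factor that was not differentiated. Each entry of $\mathrm D\gamma$ takes the form $\int_0^1\tilde A(s)\cdot e(s)\,ds$ with $\tilde A(s)=O(1)$. Its squared norm is
$$\iint\tilde A(s)^T\langle e(s),e(s')\rangle\tilde A(s')\,ds\,ds'=O(\tau^{-1}).$$
Another application of (B.5) bounds $\gamma-\mathbb E\gamma$.

The inequality $\mathbb E\gamma\ge\operatorname{Cov}B$ is the Gaussian Poincaré inequality. If $C_Q$ denotes the covariance of $Q(U)$, then
$$\operatorname{Cov}B=\tau\iint\beta(s)\,C_Q\big(\tau(s-s'),\tau(s-s')v\big)\,\beta(s')^T\,ds\,ds'.$$
Its expansion follows from Lemma A.1, since $\beta$ is Lipschitz and $\int_{\mathbb R}C_Q(t,tv)\,dt=\Sigma_v$. Finally, $\Sigma_v$ is uniformly positive definite on $K_0$, and $\int_0^1\beta\beta^T\,ds$ is positive definite. ∎

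For $\mathbf y=(y_0,\dots,y_n)$, define the symmetric $nd'\times nd'$ matrix $\Gamma(\mathbf y)$ by its blocks
$$\Gamma_{jl}(\mathbf y)=\langle\mathrm D\Phi_j(y_j),\mathrm D\Phi_l(y_l)\rangle,\qquad0\le j,l<n.$$

**Lemma 3.4.** *There is $c_0>0$ such that, outside a negligible event, $\Gamma(\mathbf y)\ge c_0\sigma^2I$ for all admissible $\mathbf y$.*

*Proof.* Fix an admissible $\mathbf y$. By (2.3) and Lemma 3.3,
$$\sigma^{-2}\Gamma_{jj}=\mathbb E\gamma(y_j)+O(\varepsilon^{1/10}).$$
For adjacent blocks, the analogue of (3.2) and the bound (3.1) give
$$\sigma^{-2}\Gamma_{j,j+1}=O\Big(\tau\iint\big(1+\tau(1-s+s')\big)^{-3}ds\,ds'+\varepsilon^{1/2}\Big)=O(\varepsilon^{1/5}).$$
For $|j-l|\ge2$ the block $\Gamma_{jl}$ is negligible, by Lemma 3.2.

Each block depends on at most two points of the sequence, and the number of blocks is polynomial in $\varepsilon^{-1}$. We may therefore use Lemma A.2, Markov's inequality and a union bound. Outside a negligible event, and for all admissible $\mathbf y$ at once, the errors on the three central diagonals of $\sigma^{-2}\Gamma$ are at most $\varepsilon^{1/20}$, and its other blocks are at most $\varepsilon/n$.

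By Schur's test, $\sigma^{-2}\Gamma$ is then within $4\varepsilon^{1/20}$ in operator norm of the block diagonal matrix with blocks $\mathbb E\gamma(y_j)\ge cI$. ∎

### 3.5 Integration by parts

We keep $y_0=Z_0$ fixed and regard $y_1,\dots,y_n$ as free parameters. The operators $\mathrm D$ and $\delta$ always act at fixed $\mathbf y$. The substitution $\mathbf y=\mathbf Z$ is made afterwards.

**Lemma 3.5.** *Let $h(\mathbf y)$ be a smooth $H$-valued family such that $\langle\mathrm D\Phi_j(y_j),h(\mathbf y)\rangle=0$ for all $j<n$ and all $\mathbf y$. Then*
$$\mathbb E[(\delta h)(\mathbf Z)\mid\mathcal F_n]=0.$$

*Proof.* Here $\varepsilon$ and $n$ are fixed. The random map
$$\Xi(\mathbf y)=\big(y_{j+1}-\Phi_j(y_j)\big)_{0\le j<n}$$
is triangular with identity blocks on the diagonal. It is therefore a diffeomorphism of $\mathbb R^{nd'}$ with Jacobian $1$, and $\Xi(\mathbf Z)=0$. By Lemma 2.2, the preimage of the unit ball lies in a deterministic compact set.

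Let $\varrho_\theta$ be a smooth approximate identity supported in the unit ball. For each fixed $\mathbf y$, duality and the hypothesis give
$$\mathbb E\big[\varrho_\theta(\Xi(\mathbf y))\,\delta h(\mathbf y)\big]=\mathbb E\big[\nabla\varrho_\theta(\Xi(\mathbf y))\cdot\langle\mathrm D\Xi(\mathbf y),h(\mathbf y)\rangle\big]=0.$$
Multiply by a bounded continuous $\varphi(\mathbf y)$, integrate in $\mathbf y$, and change variables:
$$\mathbb E\int\varrho_\theta(z)\,(\varphi\,\delta h)(\Xi^{-1}(z))\,dz=0.$$
The family $\delta h$ is continuous, and its supremum over a compact set is integrable. Letting $\theta\to0$ gives $\mathbb E[\varphi(\mathbf Z)(\delta h)(\mathbf Z)]=0$. ∎

*Proof of Theorem 3.1.* Subtracting the mean, we may assume that $\bar G=0$. Put
$$g=(1-L)^{-1}\mathrm DG_n(y_n),\qquad h=P_n(y_n)\,g.$$
By (B.3) and (B.1),
$$P_nG_n=\delta h+\langle\mathrm DP_n,g\rangle. \tag{3.3}$$
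For $n=0$ the theorem follows from this and Lemma 3.2. Assume from now on that $n\ge1$.

*Correction of the direction.* Let $M=2nd'/(c_0\sigma^2)$. Choose a smooth function $\chi_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For positive definite $\Gamma$, set
$$\chi=\chi_0(M^{-1}\operatorname{tr}\Gamma^{-1}),\qquad\Theta=\chi\,\Gamma^{-1}.$$
Extend both by zero to the remaining symmetric matrices. They are smooth functions of $\Gamma$ with bounded derivatives, because $\Gamma\ge(2M)^{-1}I$ on their support. Their values and first derivatives are bounded by a fixed power of $\varepsilon^{-1}$.

Evaluate them at $\Gamma=\Gamma(\mathbf y)$, and define
$$b_j=\langle\mathrm D\Phi_j(y_j),h\rangle,\qquad h^1=\sum_{j<n}(\Theta b)_j\cdot\mathrm D\Phi_j(y_j),\qquad h^0=\chi h-h^1.$$
These are smooth families, and for every $\mathbf y$,
$$\langle\mathrm D\Phi_j(y_j),h^0\rangle=\chi b_j-(\Gamma\Theta b)_j=0.$$
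From (3.3) and (B.1) we obtain
$$P_nG_n=\delta h^0+\langle\mathrm DP_n,g\rangle+\delta h^1+\big[(1-\chi)\,\delta h+\langle\mathrm D\chi,h\rangle\big]. \tag{3.4}$$
By continuity, this holds almost surely for all $\mathbf y$ at once, so we may substitute $\mathbf y=\mathbf Z$. The first term on the right then has conditional expectation zero, by Lemma 3.5. It remains to show that the other three are negligible on $\mathcal E_n$.

*Estimation of the remainders.* Consider the families
$$\mathrm D\Phi_j,\quad\mathrm D^2\Phi_j,\quad L\Phi_j,\quad P_n,\quad\mathrm DP_n,\quad h,\quad\delta h.$$
Each depends on one point of the sequence and is $O(1)$ together with its gradient. By Lemma A.2, their values at $\mathbf Z$ are all $O(\varepsilon^{-1})$. It follows that $\mathrm D\Gamma$, $\mathrm D\chi$ and $\mathrm D\Theta$ at $\mathbf Z$ are $O(\varepsilon^{-C})$, for a fixed $C$.

By Lemma 3.2, the quantities $\langle\mathrm DP_n,g\rangle$, $b_j$ and $\mathrm Db_j$ at $\mathbf Z$ are negligible on $\mathcal E_n$. This deals with the second term of (3.4).

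For the third term, (B.1) gives
$$\delta h^1=-\sum_{j<n}\Big((\Theta b)_j\cdot L\Phi_j+\operatorname{tr}\langle\mathrm D(\Theta b)_j,\mathrm D\Phi_j\rangle\Big).$$
This expands into polynomially many products. Each contains a factor $b_l$ or $\mathrm Db_l$, and its other factors are polynomially bounded. The sum is therefore negligible on $\mathcal E_n$.

The last term of (3.4) is polynomially bounded. It vanishes whenever $\Gamma(\mathbf Z)\ge c_0\sigma^2I$, because $\chi$ equals $1$ in a neighbourhood of such a matrix. By Lemma 3.4 it is negligible on $\mathcal E_n$. ∎

## 4 A priori bounds and removal of the cutoffs

### 4.1 Flows over a bounded number of blocks

All flows of Section 2, and their compositions over a fixed number of blocks, are described by an equation of the form
$$\zeta'=\mathsf N\zeta+f\big(s,\mu,U(\tau\theta(s),\,x+\theta(s)w+q)\big),\qquad\zeta(0)=0,\quad s\in[0,\ell]. \tag{4.1}$$
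For (A) we have $\zeta=(q,p)$, $\mathsf N\zeta=(p,0)$ and $\theta(s)=s$. For (T) we have $\zeta=q$ and $\mathsf N=0$. The flows are run one after another, and $\theta$ is constant while a map $\mathcal N_t^{\pm1}$ is applied.

The parameter $\mu$ ranges over a cube $[-1,1]^N$ and collects the amplitudes, such as $\lambda$ and the $\mu_i$ of Lemma 2.3. In each case $f$ and $\partial_Uf$ are bounded. Every derivative of $f$ in $(\mu,U)$ is bounded by a polynomial in $|U|$. These bounds are uniform in $\varepsilon$.

**Lemma 4.1.** *If $\theta$ takes values in $J$, then $\zeta(s)$ and all its $\mu$-derivatives are local on $J$, uniformly in $s$ and $\mu$.*

*Proof.* Since $f$ is bounded, $|\zeta|\le C$ for a deterministic constant $C$. Let $M_i(s)$ be the $C^i$ norm of
$$q\mapsto U(\tau\theta(s),\,x+\theta(s)w+q)$$
on the ball $|q|\le C$. Its law does not depend on $s$, $y$ or $\varepsilon$, and it has Gaussian tails. By Jensen's inequality,
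$$\exp\Big(C'\int_0^\ell M_1(s)\,ds\Big)=O(1),\qquad\int_0^\ell M_i(s)^{C'}\,ds=O(1)$$
for every $C'\ge1$.

Shifting the noise by $h\in H$ replaces $U$ by $U+\hat h$, and the solution is smooth in $(y,\mu,h)$. At $h=0$, each derivative solves a linear equation whose coefficient matrix is bounded by $C(1+M_1(s))$. Its source is a finite sum of tensor products of the following factors:

* derivatives of $f$ and of $U$ along the path;
* lower-order derivatives of $\zeta$;
* vectors $\nabla^ie_{t,x}$, whose norms are constant.

The Hilbert–Schmidt norm is multiplicative on tensor products. Gronwall's lemma and induction on the order therefore prove Definition 2.1 a).

Now suppose that exactly one derivative is taken in a direction $h$. Each source term is then linear either in some $\nabla^i\hat h$ evaluated along the path, or in a lower-order derivative of the same kind. The same induction proves b). ∎

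### 4.2 Removal of the cutoffs

**Lemma 4.2.** *Equations (T) and (A) have global solutions. For any fixed $C$, these agree with the truncated solutions on $[0,\varepsilon^{-C}]$ outside a negligible event. For (T), we also have $\sup_{t\le\varepsilon^{-C}}|X(t)|=O(\varepsilon^{-2C})$.*

*Proof.* By Gaussian tails and a union bound over unit cubes, the variable
$$\sup_{t,x}\frac{|U(t,x)|}{\log(2+|t|+|x|)}$$
has all moments. Hence $F(\varepsilon U)$ in (T) and $F(U)$ in (A) are bounded by $M'(1+|t|+|x|)^{1/2}$, with $M'=O(1)$. This gives global existence. For (T) it also gives $|X(t)|\le(1+(1+M')t)^2$.

The truncated trajectory stays in a deterministic space-time ball of polynomial radius. Outside a negligible event we have $|U|\le\varepsilon^{-1/10}$ on that ball. All cutoffs are then inactive for small $\varepsilon$, so the truncated trajectory solves the original equation. ∎

In particular, truncation changes neither the limit laws nor the limits of the moments in Theorem 1.1.

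## Appendix A. Kernel estimates and suprema

**Lemma A.1.** *Let $K'$ be a compact set disjoint from $\mathcal G$. For $v\in K'$, bounded $q$, and all $i,N$,*
$$|\nabla^iR(t,tv+q)|\le C_{i,N}(1+|t|)^{-N}.$$
*The same bound holds with $R(t,x)$ replaced by $\operatorname{Cov}\big(Q_1(U(t,x)),Q_2(U(0,0))\big)$, if $Q_1$ and $Q_2$ are smooth with polynomially bounded derivatives.*

*Proof.* We have
$$R(t,tv+q)=\operatorname{Re}\int e^{it(k\cdot v-\omega(k))}\,e^{ik\cdot q}\,a(k)a(k)^*\,dk.$$
The gradient $v-\nabla\omega(k)$ of the phase is bounded away from zero on $\operatorname{supp}a$. Repeated integration by parts gives the first claim.

For the second, apply (B.4) to $\nabla_x^i[Q_1(U(t,x))]$ and $Q_2(U(0,0))$. Their Malliavin derivatives are linear combinations of the vectors $\nabla^je_{t,x}$ with $j\le i$, and of $e_{0,0}$, respectively. The coefficients are bounded in $L^2$. The covariance is therefore at most $C\sum_{j\le i}|\nabla^jR(t,x)|$. ∎

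**Lemma A.2.** *Let $Y(y)$ be a smooth family with values in a separable Hilbert space, indexed by $y\in\mathbb R^k$ with $k$ fixed. Assume that $\nabla Y(y)=O(\varepsilon^{-C})$ uniformly in $y$. Let $S$ be a subset of the ball of radius $\varepsilon^{-C}$, and assume that $Y(y)=O(\varepsilon^b)$ uniformly on $S$. Then*
$$\sup_S|Y|=O(\varepsilon^{b-\kappa})\qquad\text{for every }\kappa>0.$$

*Proof.* By Morrey's inequality with exponent $2k$, the $\frac12$-Hölder seminorm of $Y$ on the ball is $O(\varepsilon^{-2C})$. Take a net in $S$ of mesh $\varepsilon^{4C+2|b|}$, with at most $\varepsilon^{-C'}$ points. Replacing $S$ by this net costs $O(\varepsilon^b)$. The maximum over the net has $L^p$ norm at most $C_p\varepsilon^{b-C'/p}$, and $p$ may be taken arbitrarily large. ∎

## Appendix B. Tools from Malliavin calculus

The pair $W=(W_1,W_2)$ is an isonormal process over $H=L^2(\mathbb R^d;\mathbb R^2)$. We have $U(t,x)=W(e_{t,x})$ for vectors $e_{t,x}\in H^m$ that depend smoothly on $(t,x)$ and satisfy
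$$\langle e_{t,x},e_{t',x'}\rangle=R(t-t',x-x').$$
For $h\in H$ we put $\hat h(t,x)=\langle h,e_{t,x}\rangle$. Space-time translations of $U$ are induced by orthogonal maps of $H$.

Let $\mathrm D$ be the Malliavin derivative, $\delta$ its adjoint, and $L=-\delta\mathrm D$. The following facts are in [Nu, Chapter 1]. For $1<p<\infty$, both $\mathrm D$ and $\delta$ are bounded from $\mathbb D^{i+1,p}$ to $\mathbb D^{i,p}$. For smooth $Y$ and $h$,
$$\delta(Yh)=Y\,\delta h-\langle\mathrm DY,h\rangle. \tag{B.1}$$
If $W'$ is an independent copy of $W$, Mehler's formula gives
$$\big((1-L)^{-1}Y\big)(W)=\int_0^1\mathbb E'\,Y\big(rW+\sqrt{1-r^2}\,W'\big)\,dr. \tag{B.2}$$
In particular, $(1-L)^{-1}$ is bounded on every $\mathbb D^{i,p}$.

For $Y\in\mathbb D^{1,2}$, the first-order case of the partial chaos expansion in [FG, Appendix B] reads
$$Y-\mathbb EY=\delta(1-L)^{-1}\mathrm DY. \tag{B.3}$$
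We also use the standard covariance identity and Poincaré inequality
$$\operatorname{Cov}(Y,Y')=\mathbb E\langle\mathrm DY,(1-L)^{-1}\mathrm DY'\rangle, \tag{B.4}$$
$$\|Y-\mathbb EY\|_{L^p}\le C_p\|\mathrm DY\|_{L^p(H)}\qquad(p\ge2,\ C_2=1). \tag{B.5}$$

Suppose that $h\mapsto Y(W+h)$ is almost surely smooth, and that $Y$ and the Hilbert–Schmidt norms of its derivatives have all moments. Then $Y$ belongs to every $\mathbb D^{i,p}$ [Bo, Chapter 5]. This is the criterion used in Lemma 4.1.

A *smooth family* is a map $y\mapsto Y(y)$ that is $C^\infty$ with values in every $\mathbb D^{i,p}$. By Sobolev embedding it has a version that is smooth in $y$ and whose suprema over compact sets have all moments. We always use this version. Smooth families are preserved by $\mathrm D$, $\delta$ and $(1-L)^{-1}$, by products, and by composition with smooth functions whose derivatives are polynomially bounded.
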